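\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\dn}{{\rm d}}

\begin{document}

\title{The most frequent Bernoulli denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, sieve-free proof of the theorem of Pomerance and Wagstaff
that compares the frequencies of two Bernoulli denominators.  The same idea
settles their conjecture on the analogous question for the primes.
\end{abstract}
\maketitle

\section{Introduction}

In 1840, Karl von Staudt and Thomas Clausen independently found the
denominator $D_n$ of the Bernoulli number $B_n$.  Put
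\[
T_n=\{p\hbox{ prime}:p-1\mid n\}.
\]
Their theorem says that for even $n>0$, the number $D_n$ is the product of
the members of $T_n$.  The same denominator can thus turn up again and again.
For instance, $B_2$, $B_{14}$, $B_{26}$, and $B_{34}$ all have denominator 6.

For even $n>0$, let $\Sc_n=\{m>0:T_m=T_n\}$.  This is the set of even
subscripts that give the denominator $D_n$.  Let $\Fc=\{2,4,6,10,\dots\}$
consist of the least members of the various sets $\Sc_n$, and write $\dn$ for
asymptotic density.

Erd\H os and Wagstaff \cite{EW} showed in 1980 that each $\dn(\Sc_n)$ exists
and is positive.  Sunseri \cite{Sun}, whose thesis we know only through the
account in \cite{PW}, showed that none of these densities exceeds
$\dn(\Sc_2)$.  Pomerance and Wagstaff \cite[Theorem 1]{PW} sharpened this to
\[
\dn(\Sc_b)\le\frac{\dn(\Sc_a)}{\varphi(b/a)}\quad(a,b\in\Fc,\ a\mid b),
\qquad \dn(\Sc_4)\le\frac34\dn(\Sc_2).
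\]
Theirs is the only proof of these inequalities that we know of.  It goes from
$b$ to $a$ one prime at a time, through two auxiliary families of sets.  The
densities of those sets are obtained from the Erd\H os--Wagstaff theorem that
few integers have a large divisor $p-1$, which rests on sieve methods, and
from two lemmas of Pomerance and S\'ark\"ozy \cite{PS}.

We keep the idea from \cite{PW} of dividing out the primes of $b/a$, but we
find that a single greatest common divisor takes us from $\Sc_b$ directly to
$\Sc_a$.  Both inequalities then follow on summing reciprocals.  There is no
induction, there are no intermediate densities, and the question of countable
additivity does not arise.

This proof takes a few lines and is in Section \ref{sec:main}.  So that
nothing is borrowed from \cite{EW}, we first check in Section \ref{sec:exist}
that the densities exist.  The only facts about primes used in these two
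sections are the estimates of Chebyshev and Mertens,
\[
\pi(x)\ll\frac x{\log x},\qquad\sum_{j\le x}\Lambda(j)\ll x,\qquad
\prod_{p\le x}\Big(1-\frac1p\Big)\gg\frac1{\log x},
\]
where $\Lambda$ is von Mangoldt's function.  Section \ref{sec:primes} is an
application: we confirm the conjecture in \cite{PW} that 6 is the most
frequent value of $D_{p-1}/p$.  The letters $p,q,r$ are reserved for primes.

\section{Existence of the densities}
\label{sec:exist}

Directly from the definition of $T_n$, we have
\begin{equation}
\label{eq:gcd}
T_m\cap T_n=T_{\gcd(m,n)}.
\end{equation}
So each $\Sc_n$ is closed under greatest common divisors.  In particular,
{\it every $b\in\Fc$ divides all of the members of $\Sc_b$.}

Write $\Bc(\Ac)$ for the set of positive multiples of members of $\Ac$.  For
$b\in\Fc$ we now have
\[
\Sc_b=\Bc(\Ac\cup\{b\})\setminus\Bc(\Ac),\quad\hbox{where }
\Ac=\{p-1:p\notin T_b\}.
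\]
Hence $\dn(\Sc_b)$ exists, by Chebyshev's bound for $\pi(x)$ and the following
result of Erd\H os \cite{E48}.

\begin{proposition}
\label{prop:erdos}
If a set $\Ac$ of positive integers has counting function $A(x)\ll x/\log x$,
then $\Bc(\Ac)$ has an asymptotic density.
\end{proposition}
\begin{remark}
We claim no novelty for the devices in the proof, which go back to Erd\H os
\cite{E35} and to Davenport and Erd\H os \cite{DE}.  See \cite{EHT} for a
short proof of the general criterion in \cite{E48}.
\end{remark}
\begin{proof}
The sets $\Bc_t=\Bc(\Ac\cap[1,t])$ are periodic, and their densities increase
to a limit $\delta$.  Fix $0<\epsilon<\frac12$ and choose $t$ with
$\dn(\Bc_t)>\delta-\epsilon^2$.  For large $x$, let $\Rc$ be the set of
$n\le x$ in $\Bc(\Ac)\setminus\Bc_t$.  It is enough to show that
$\#\Rc\ll\epsilon x$, with a constant depending only on $\Ac$, for then the
upper and lower densities of $\Bc(\Ac)$ differ by $O(\epsilon)$.

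Given $m\in\Rc$, consider the numbers $mv$ where $v$ has no prime factor
$\le x$.  They have the same divisors up to $x$ as $m$ has, so they lie in
$\Bc_x\setminus\Bc_t$, a set of density $<\epsilon^2$.  They have density
$\frac1m\prod_{p\le x}(1-1/p)$, and different values of $m$ give disjoint
sets.  Thus,
\[
\sum_{m\in\Rc}\frac1m\ll\epsilon^2\log x.
\]

For each $n\in\Rc$ choose a factorization $n=ah$ with $a\in\Ac$.  The number
of $n$ with $h\le x^\epsilon$ is at most
\[
\sum_{h\le x^\epsilon}A(x/h)\ll\frac x{\log x}\sum_{h\le x^\epsilon}\frac1h
\ll\epsilon x.
\]
For any other $n$ we have $\sum_{j\mid h}\Lambda(j)=\log h>\epsilon\log x$.
If $j\mid h$, then $m=n/j$ is a multiple of $a$ and a divisor of $n$, so
$m\in\Rc$.  The number of these $n$ is therefore at most
\[
\frac1{\epsilon\log x}\sum_{m\in\Rc}\,\sum_{j\le x/m}\Lambda(j)
\ll\frac x{\epsilon\log x}\sum_{m\in\Rc}\frac1m\ll\epsilon x.\qedhere
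\]
\end{proof}

\section{No $\Sc_n$ is denser than $\Sc_2$}
\label{sec:main}

\begin{theorem}[Pomerance and Wagstaff]
\label{thm:main}
Let $a$ and $b=ak$ be members of $\Fc$, where $k$ is an integer.  Then
$\dn(\Sc_b)\le\dn(\Sc_a)/\varphi(k)$.  Moreover,
$\dn(\Sc_4)\le\frac34\dn(\Sc_2)$.
\end{theorem}
\begin{proof}
Let $n\in\Sc_b$.  Since $b\mid n$, we may write $n=buv$, where every prime
factor of $u$ divides $k$ and $\gcd(v,k)=1$.  As $av\mid n$, we have
$T_{av}\subseteq T_n=T_{ak}$, and so \eqref{eq:gcd} gives
\[
T_{av}=T_{av}\cap T_{ak}=T_{\gcd(av,ak)}=T_a.
\]
That is,
\begin{equation}
\label{eq:factor}
n=kus,\quad\hbox{with }s=av\in\Sc_a.
\end{equation}
Letting $U$ be the set of values of $u$ that occur, we get for every $x$ that
\[
\sum_{\substack{n\in\Sc_b\\n\le x}}\frac1n\le
\sum_{u\in U}\frac1{ku}\sum_{\substack{s\in\Sc_a\\s\le x}}\frac1s.
\]
Divide by $\log x$ and let $x\to\infty$.  By partial summation,
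\begin{equation}
\label{eq:main}
\dn(\Sc_b)\le\dn(\Sc_a)\sum_{u\in U}\frac1{ku}
\le\frac{\dn(\Sc_a)}k\prod_{p\mid k}\Big(1-\frac1p\Big)^{-1}
=\frac{\dn(\Sc_a)}{\varphi(k)}.
\end{equation}
When $a=2$ and $b=4$, we have $16\nmid n$, since $17\notin T_4$.  So
$U\subseteq\{1,2\}$, and the sum in \eqref{eq:main} is at most
$\frac12+\frac14=\frac34$.
\end{proof}

Taking $a=2$, and noting that $\varphi(k)\ge2$ for $k\ge3$, we recover the
strengthening of Sunseri's theorem found in \cite{PW}.

\begin{corollary}
For each $b\in\Fc$ other than $2$, we have $\dn(\Sc_b)\le\frac34\dn(\Sc_2)$.
\end{corollary}

\begin{remark}
\label{rmk:small}
Let $a=2$.  For $b=6$ we have $U=\{1\}$, since $19\in T_{18}\setminus T_6$.
For $b=12$ we have $U\subseteq\{1,2\}$, since $19\in T_{36}\setminus T_{12}$
and $17\in T_{48}\setminus T_{12}$.  As $8\notin\Fc$, every other $b>4$ in
$\Fc$ has $\varphi(b/2)\ge4$.  So \eqref{eq:main} also gives
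$\dn(\Sc_6)\le\frac13\dn(\Sc_2)$, and $\dn(\Sc_b)\le\frac14\dn(\Sc_2)$ for all
$b>6$ in $\Fc$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} neither asserts nor needs the fact from \cite{EW} that
the densities are positive.  That fact lies deeper.  No member of $\Sc_2$ is
divisible by an odd prime $p$ with $2p+1$ prime, so $\dn(\Sc_2)>0$ already
implies the Brun-type theorem that such primes have a finite reciprocal sum.
The proof in \cite{PW} passes through positivity, in its Lemma 1.
\end{remark}

\section{The same question for the primes}
\label{sec:primes}

For $d=D_b$ with $b\in\Fc$, let $c_d$ be the relative density, among all
primes, of the primes $p$ with $D_{p-1}=dp$.  Pomerance and Wagstaff
\cite[Theorem 3]{PW} showed that $c_d$ exists and is positive, and they
conjectured that it is greatest when $d=6$.  This too follows from
\eqref{eq:factor}, once $1/n$ is replaced with a suitable weight.

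Here we do use a sieve result, that of Luca, Pizarro-Madariaga, and Pomerance
\cite[Theorem 3]{LPP}, in the form quoted in \cite{PW}: {\it for some absolute
$c>0$ and all $3\le t\le x$, only $O(\pi(x)/(\log t)^c)$ primes $p\le x$ have
$q-1\mid p-1$ for a prime $q$ with $t<q<p$.}

\begin{theorem}
If $b\in\Fc$, $b>2$, and $d=D_b$, then $c_d\le\frac34c_6$.
\end{theorem}
\begin{proof}
Call a number $t$-smooth if it has no prime factor above $t$.  Fix $t\ge3$,
and let $m_p$ be the largest $t$-smooth divisor of $p-1$.  By the prime number
theorem for progressions, for each even $t$-smooth $m$ the primes with $m_p=m$
have relative density $C_tg(m)$, where
\[
C_t=\prod_{2<r\le t}\frac{r-2}{r-1},\qquad
g(m)=\frac1m\prod_{\substack{r\mid m\\r>2}}\frac{r-1}{r-2}.
\]
These densities have sum 1, so they may be added over any set of such $m$.

Suppose that $p-1$ is not $t$-smooth and has no divisor $q-1$ with $t<q<p$.
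Then $T_{p-1}\setminus\{p\}=T_{m_p}$, so $D_{p-1}=dp$ if and only if
$m_p\in\Sc_b$.  The excluded primes have upper relative density
$O((\log t)^{-c})$, by the quoted result and because there are only
$(\log x)^{O_t(1)}$ numbers up to $x$ that are $t$-smooth.  Hence
\[
c_d=\lim_{t\to\infty}C_t\sum_{\substack{m\in\Sc_b\\m\ t\text{-smooth}}}g(m),
\]
and the same formula with $\Sc_2$ gives $c_6$.

Now apply \eqref{eq:factor} with $a=2$ and $k=b/2$.  Each $m$ in the sum is
$kus$, where $u\in U$ and $s$ is a $t$-smooth member of $\Sc_2$.  Also,
$g(m)\le g(ku)g(s)=g(k)g(s)/u$.  Thus,
\begin{equation}
\label{eq:cd}
c_d\le c_6\,g(k)\sum_{u\in U}\frac1u\le c_6\,\frac{kg(k)}{\varphi(k)}
=\frac{c_6}{f(k)},
\end{equation}
where $f$ is the multiplicative function with $f(2^j)=2^{j-1}$ and
$f(r^j)=r^{j-1}(r-2)$ for $r>2$.  If $k\nmid6$, then $f(k)\ge2$ and we are
done.  For $k=2,3,6$ we have $g(k)=\frac12,\frac23,\frac13$, respectively.  By
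the proof of Theorem \ref{thm:main} and Remark \ref{rmk:small}, the
corresponding sums over $U$ are at most $\frac32,1,\frac32$.  So the first
inequality in \eqref{eq:cd} bounds $c_d/c_6$ by $\frac34,\frac23,\frac12$ in
these three cases.
\end{proof}

\subsection{Further problems}
The factorization \eqref{eq:factor} requires that $a\mid b$.  The tables in
\cite{PW} indicate that $\dn(\Sc_4)>\dn(\Sc_6)>\dn(\Sc_{10})$ and that
$c_{30}>c_{42}>c_{66}$, and our argument does not decide any of these
inequalities.

\begin{thebibliography}{9}

\bibitem{DE}
H. Davenport and P. Erd\H os, On sequences of positive integers,
{\it Acta Arith.} {\bf2} (1936), 147--151.

\bibitem{E35}
P. Erd\H os, Note on sequences of integers no one of which is divisible by any
other, {\it J. London Math.\ Soc.} {\bf10} (1935), 126--128.

\bibitem{E48}
P. Erd\H os, On the density of some sequences of integers,
{\it Bull.\ Amer.\ Math.\ Soc.} {\bf54} (1948), 685--692.

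\bibitem{EHT}
P. Erd\H os, R. R. Hall, and G. Tenenbaum, On the densities of sets of
multiples, {\it J. Reine Angew.\ Math.} {\bf454} (1994), 119--141.

\bibitem{EW}
P. Erd\H os and S. S. Wagstaff, Jr., The fractional parts of the Bernoulli
numbers, {\it Illinois J. Math.} {\bf24} (1980), 104--112.

\bibitem{LPP}
F. Luca, A. Pizarro-Madariaga, and C. Pomerance, On the counting function of
irregular primes, {\it Indag.\ Math.} {\bf26} (2015), 147--161.

\bibitem{PS}
C. Pomerance and A. S\'ark\"ozy, On homogeneous multiplicative hybrid problems
in number theory, {\it Acta Arith.} {\bf49} (1988), 291--302.

\bibitem{PW}
C. Pomerance and S. S. Wagstaff, Jr., The denominators of the Bernoulli
numbers, {\it Acta Arith.} {\bf209} (2023), 1--15.  Results are numbered here
as in arXiv:2105.13252.

\bibitem{Sun}
R. F. Sunseri, Zeros of $p$-adic $L$-functions and densities relating to
Bernoulli numbers, Ph.D. thesis, University of Illinois at Urbana-Champaign,
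1980.

\end{thebibliography}
\end{document}
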